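\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fuk}{{\sf Fuk}}
\newcommand{\MF}{{\sf MF}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FL}{\mathcal{F}^{\bL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Kos}{\mathrm{Kos}}

\title{The mirror of the real projective plane as a square root of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
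We give a short proof of the theorem of Amorim and Cho that, in characteristic two, the localized mirror functor embeds the derived Fukaya category of $\CP^2$ with potential value zero into the derived category of ungraded matrix factorizations of $W=x+y+\frac{1}{xy}$. The mirror of $\RP^2$ is multiplication by $\sqrt W$. Its endomorphisms are then computed by the Leibniz rule, and a $\Z/3$-grading shows that the functor is bijective on them. We also prove that the embedding is an equivalence, as Amorim and Cho conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Homological Mirror Symmetry predicts that Lagrangians in $\CP^2$ correspond to matrix factorizations of the Laurent polynomial $W=x+y+\frac1{xy}$. The Lagrangian $\RP^2$ is not orientable, so its Floer complexes are taken over a field $\K$ of characteristic two and have no $\Z/2$-grading. To accommodate such objects, Amorim and Cho \cite{AC} introduced \emph{ungraded matrix factorizations}, which are square matrices $Q$ with $Q^2=W\cdot\Id$. They found that the localized mirror functor $\FL$ of Cho--Hong--Lau \cite{CHL} takes $\RP^2$ to
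\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}
0&1&1&x^{-1}y^{-1}\\
y&0&x^{-1}&1\\
x&y^{-1}&0&1\\
1&x&y&0
\end{pmatrix},
\end{equation}
and proved the following two theorems \cite[Theorems 1.5 and 1.6]{AC}. The second is their main result. In both, $\K$ is any field of characteristic two.

\begin{theorem}\label{thm:jac}
The closed-open map $\mathcal C:\Jac(W)\to H(\End(Q))$, given by $a\mapsto a\cdot\Id$, is an isomorphism.
\end{theorem}

\begin{theorem}\label{thm:main}
The functor
\[
D^\pi\FL: D^\pi\Fuk_0(\CP^2)\longrightarrow D^\pi\MF^{un}(W)
\]
is fully faithful.
\end{theorem}

The purpose of this paper is to give simpler proofs. Like \cite{AC}, we use Tonkonog's theorem \cite{Ton} that $\RP^2$ split-generates, so the problem is to compare the endomorphisms of $\RP^2$ and of $Q$. In \cite{AC} this takes two steps. The first is a long computation with block matrices, which determines $H(\End(Q))$. The second is a count of strips with a boundary constraint, followed by an explicit homotopy, which determines the image of the generator of $HF(\RP^2)$.

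We replace the first step by the observation that, for $u^2=x$ and $v^2=y$, the matrix $Q$ is multiplication by
\[
w=u+v+\frac1{uv}=\sqrt W
\]
on $\K[u^{\pm1},v^{\pm1}]$. Endomorphisms of $Q$ are then differential operators in $u$ and $v$, and their cohomology can be read off from one formula, \eqref{eq:d} below. The second step becomes unnecessary. Both endomorphism algebras are $\K[t]/(t^3-1)$, graded by $\Z/3$ with $t$ in degree one, and every unital graded homomorphism between them is bijective.

Several earlier ideas are involved. Alston and Amorim \cite[Theorem 4.3]{AA} already wrote the Floer differential between a real Lagrangian and a toric fiber, at a fixed local system, using square roots of the holonomies. Our Proposition \ref{prop:mirror} is a version of their formula over the group ring. Describing the linear maps of a purely inseparable extension by derivations is classical \cite{Jac}. Cyclic gradings for Lagrangians in $\CP^n$ were exploited by Seidel \cite{Sei00}. On the symplectic side, the Frobenius map appears in the work of Tonkonog \cite{Ton}, Evans--Lekili \cite{EL} and Smith \cite{Smi} on generation by real Lagrangians.

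We also prove \cite[Conjecture 4.5]{AC}, which to our knowledge was open. This is not used in the proofs of the two theorems above.

\begin{theorem}\label{thm:gen}
The object $Q$ split-generates $\MF^{un}(W)$. Hence $D^\pi\FL$ is an equivalence.
\end{theorem}

Section 2 recalls ungraded matrix factorizations. Section 3 recalls the mirror functor and states the three results from Floer theory that we quote, all of which are also used in \cite{AC}. Theorems \ref{thm:jac} and \ref{thm:main} are proved in Section 4, except for one computation, which is done in Section 5. Section 6 proves Theorem \ref{thm:gen}.

\section{Ungraded matrix factorizations}

Let $A=\K[x^{\pm1},y^{\pm1}]$. We use subscripts for partial derivatives, so that $\Jac(W)=A/(W_x,W_y)$.

\begin{defn}[\cite{AC}]
An object of $\MF^{un}(W)$ is a free $A$-module $E$ of finite rank with an endomorphism $R$ such that $R^2=W\cdot\Id$. The morphism space from $(E,R)$ to $(E',R')$ is $\Hom_A(E,E')$, with differential $df=R'f+fR$.
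\end{defn}

We write $H$ for the cohomology $\ker d/\operatorname{im}d$. The cone of a closed morphism $f$ is $E\oplus E'$ with the endomorphism $\left(\begin{smallmatrix}R&0\\ f&R'\end{smallmatrix}\right)$, and the shift functor is the identity. As usual, $D^\pi$ denotes the split-closed derived category \cite{Sei08}. An object \emph{split-generates} if every object can be obtained from it by taking finitely many cones and direct summands.

\section{Floer theory and the mirror functor in characteristic two}

Let $\Fuk_0(\CP^2)$ be the ungraded monotone Fukaya category over $\K$ with potential value zero \cite{She,Ton,AC}. We regard $\RP^2$ as an object, with trivial local system and zero bounding cochain. The reference Lagrangian is the Clifford torus
\[
\bL=\{[1:e^{i\theta_1}:e^{i\theta_2}]\},
\]
whose disc potential is $W$. Its universal cover is the $(\theta_1,\theta_2)$-plane $\R^2$. We identify $A$ with the group ring of the deck group, letting $x$ and $y$ be the translations by $(2\pi,0)$ and $(0,2\pi)$.

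The localized mirror functor $\FL:\Fuk_0(\CP^2)\to\MF^{un}(W)$ is the cohomologically unital $A_\infty$-functor given by Floer theory with $\bL$, with coefficients in $A$ \cite{CHL,AC}. We need its description for a Lagrangian $L$ transverse to $\bL$, with trivial local system.

The module $\FL(L)$ has a $\K$-basis consisting of all lifts to $\R^2$ of the points of $\bL\cap L$. The operations $\m_k$ count rigid holomorphic polygons, and the output is found by lifting the side on $\bL$ to $\R^2$, starting at the input. (The hyper-tori of \cite{CHL} select one lift of each point, and so give an $A$-basis.) The factorization is $\m_1$, and a cocycle $a\in CF(L,L)$ is sent to the endomorphism $\m_2(-,a)$.

We quote three results. The first concerns the four transverse intersection points $p=[1:\epsilon_1:\epsilon_2]$, $\epsilon_i=\pm1$, of $\bL$ and $\RP^2$.

\begin{theorem}[{Alston--Amorim \cite[Proposition 4.1, Lemma 4.2]{AA}}]\label{thm:AA}
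For the standard complex structure, the strips of index one between $\bL$ and $\RP^2$ are regular. Exactly three of them have input $p$, and they are halves of the discs
\[
z\mapsto[1:\epsilon_1z:\epsilon_2],\qquad
z\mapsto[1:\epsilon_1:\epsilon_2z],\qquad
z\mapsto[z:\epsilon_1:\epsilon_2].
\]
\end{theorem}

We orient strips so that the side on $\bL$, from input to output, is $z=e^{it}$ for $0\le t\le\pi$. The opposite convention amounts to replacing $\theta_i$ by $-\theta_i$.

\begin{theorem}[{Biran--Cornea \cite{BC}; Haug \cite[Section 1.2]{Hau}}]\label{thm:HF}
With its canonical $\Z/3$-grading, the algebra $HF(\RP^2)$ is $\K[\alpha]/(\alpha^3-1)$, where $\alpha$ has degree one.
\end{theorem}

This is obtained from the cited statement by passing to cohomological degrees, setting the Novikov variable (of degree three) equal to $1$, and extending scalars from $\Z/2$ to $\K$.

\begin{theorem}[{Tonkonog \cite[Corollary 1.2]{Ton}}]\label{thm:Ton}
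The object $\RP^2$ split-generates $\Fuk_0(\CP^2)$.
\end{theorem}

\section{The projective plane}

Put $B=\K[u^{\pm1},v^{\pm1}]$ and regard $A$ as a subring by $x=u^2$, $y=v^2$. Then $B$ is a free $A$-module of rank four, and $w=u+v+(uv)^{-1}$ satisfies $w^2=W$. We grade $B$ by total degree modulo three. Since $w$ is homogeneous of degree one, $\End_A(B)$ and its cohomology for $df=wf+fw$ are $\Z/3$-graded algebras.

\begin{prop}\label{prop:mirror}
The mirror $\FL(\RP^2)$ is $B$, with the endomorphism given by multiplication by $w$. The unital algebra homomorphism
\[
\FL:HF(\RP^2)\to H(\End_A(B))
\]
preserves the $\Z/3$-gradings.
\end{prop}

\begin{proof}
The lifts of $\bL\cap\RP^2$ form the lattice $\pi\Z^2\subset\R^2$. Labelling the point $(\pi i,\pi j)$ by $u^iv^j$ identifies the $A$-module $\FL(\RP^2)$ with $B$. The lifted sides of the three strips in Theorem \ref{thm:AA} displace the input by $(\pi,0)$, $(0,\pi)$ and $(-\pi,-\pi)$. So $\m_1$ is multiplication by $w$.

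For the second statement we use graded Lagrangians \cite[Section 2]{Sei00}. As $2c_1(\CP^2)$ is divisible by three, $\CP^2$ has a threefold Maslov covering. The obstruction to grading a Lagrangian immersion lies in the first cohomology of its domain with $\Z/3$ coefficients. This group vanishes for $\RP^2$ and for the immersion $\R^2\to\bL\subset\CP^2$. Choosing gradings of both gives each monomial $u^iv^j$ a Floer degree in $\Z/3$.

Our polygons have their sides on $\bL$ lifted to $\R^2$, so all their boundary conditions are graded, and the index formula says that $\m_k$ has degree $2-k$. For $k=1$, this means that multiplication by $u$ or by $v$ raises the Floer degree by one. Thus the Floer degree is the total degree, up to a constant. For $k=2$, it means that $\m_2(-,a)$ has the same degree as $a$.
\end{proof}

In the $A$-basis $(uv,u,v,1)$, multiplication by $w$ is exactly the matrix \eqref{eq:Q}. From now on we write $Q=(B,w)$. Each element of $B$, acting by multiplication, is a closed endomorphism of $Q$. The next theorem is proved in Section 5.

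\begin{theorem}\label{thm:end}
The inclusion $B\subset\End_A(B)$ induces an isomorphism of $\Z/3$-graded algebras
\[
\K[u]/(u^3-1)= B/(w_u,w_v)\xrightarrow{\ \cong\ }H(\End(Q)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
We have $W_x=1+x^{-2}y^{-1}=w_u^2$ and $W_y=1+x^{-1}y^{-2}=w_v^2$, so $\mathcal C$ is well defined. Eliminating $y$ gives $\Jac(W)=\K[x]/(x^3-1)$. By Theorem \ref{thm:end}, $\mathcal C$ is the map $x\mapsto u^2$, which sends the basis $1,x,x^2$ to the basis $1,u^2,u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:HF}, Proposition \ref{prop:mirror} and Theorem \ref{thm:end}, the functor induces on the endomorphisms of $\RP^2$ a unital graded homomorphism
\[
\K[\alpha]/(\alpha^3-1)\longrightarrow\K[u]/(u^3-1).
\]
For degree reasons it sends $\alpha$ to $cu$ with $c\in\K$, and $\alpha^3=1$ forces $c\neq0$. Hence it is bijective.

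Now consider the pairs $(X,Y)$ in $D^\pi\Fuk_0(\CP^2)$ for which the exact functor $D^\pi\FL$ is bijective on $\Hom(X,Y)$. In each variable, this class is closed under direct summands and, by the five lemma, under cones. It contains $(\RP^2,\RP^2)$, so by Theorem \ref{thm:Ton} it contains every pair.
\end{proof}

\section{Proof of Theorem \ref{thm:end}}

In characteristic two the derivations $\partial_u,\partial_v$ of $B$ are $A$-linear. The operators $1,\partial_u,\partial_v,\partial_u\partial_v$ form a basis of $\End_A(B)$ as a left $B$-module, because their values on the $A$-basis $1,u,v,uv$ form a triangular matrix with ones on the diagonal. For
\[
f=a+b\,\partial_u+c\,\partial_v+e\,\partial_u\partial_v,\qquad a,b,c,e\in B,
\]
the Leibniz rule gives
\begin{equation}\label{eq:d}
df=wf+fw=(b\,w_u+c\,w_v+e\,w_{uv})+e\,w_v\,\partial_u+e\,w_u\,\partial_v .
\end{equation}
Here $w_u=1+u^{-2}v^{-1}$ and $w_v=1+u^{-1}v^{-2}$. Substituting $v=u^{-2}$ identifies $B/(w_u)$ with the domain $\K[u^{\pm1}]$ and sends $w_v$ to $1+u^3\ne0$. Thus $w_u$ and $w_v$ are coprime, and $B/(w_u,w_v)=\K[u]/(u^3-1)$.

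By \eqref{eq:d}, $df$ lies in $B$ exactly when $e=0$, and then $df=b\,w_u+c\,w_v$. So the exact elements of $B$ form the ideal $(w_u,w_v)$. This proves injectivity.

If $df=0$, then $e=0$ and $b\,w_u=c\,w_v$. By coprimality, $b=g\,w_v$ and $c=g\,w_u$ for some $g\in B$. Then \eqref{eq:d} gives
\[
f+d(g\,\partial_u\partial_v)=a+g\,w_{uv}\in B.
\]
This proves surjectivity. The inclusion $B\subset\End_A(B)$ preserves products and degrees, so the theorem follows. \qed

\section{Proof of Theorem \ref{thm:gen}}

We adapt the familiar method of tensoring with the Koszul complex of the Jacobian ideal, as in Dyckerhoff's work \cite{Dyc}.

By a \emph{differential module} we mean a finitely generated projective $A$-module $D$ with an endomorphism $d$ of square zero. If $D$ is free and $(E,R)$ is a factorization of $W$, then so is $(E\otimes_AD,\,R\otimes1+1\otimes d)$. This operation preserves cones and homotopies in each variable. Let $\mathcal T\subset D^\pi\MF^{un}(W)$ be the subcategory split-generated by $Q$. The following lemma uses standard arguments; compare \cite{ABI}.

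\begin{lemma}\label{lem:diff}
\hfill
\begin{enumerate}
\item A quasi-isomorphism of differential modules is a homotopy equivalence.
\item If $D$ is a free differential module, then $Q\otimes_AD$ lies in $\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ has global dimension two, second syzygies are projective.

(1) Passing to the cone, it suffices to show that an acyclic differential module $D$ is contractible. The module $Z=\ker d=\operatorname{im}d$ is a second syzygy of $\operatorname{coker}d$, so $d:D\to Z$ has a section $s$. The map $\Id+sd$ takes values in $Z$, and $h=s(\Id+sd)$ satisfies $dh+hd=\Id$.

(2) Choose a closed map $(A^k,0)\to D$ that is surjective on cohomology, and let $D'$ be its cone. Then $D'$ is free and $H(D')$ is a first syzygy of $H(D)$. Since $Q\otimes A^k$ lies in $\mathcal T$, we may replace $D$ by $D'$. After doing this twice, we may assume that $H(D)$ is projective. A section of $\ker d\to H(D)$ is then a quasi-isomorphism $(H(D),0)\to D$. By (1), $D$ is a homotopy retract of some $(A^l,0)$, so $Q\otimes D$ is a direct summand of $Q^{\oplus l}$ in the derived category.
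\end{proof}

Let $(E,R)$ be any factorization of $W$. Choosing a basis and differentiating the equation $R^2=W\cdot\Id$ gives
\begin{equation}\label{eq:null}
d(R_x)=W_x\cdot\Id,\qquad d(R_y)=W_y\cdot\Id .
\end{equation}
Let $\Kos$ be the tensor product of the cones of $W_x:A\to A$ and $W_y:A\to A$. It has a basis $1,\xi,\eta,\xi\eta$ with
\[
d\xi=W_x,\qquad d\eta=W_y,\qquad d(\xi\eta)=W_x\eta+W_y\xi .
\]
The cone of a null-homotopic endomorphism of $E$ is isomorphic to $E\oplus E$. So \eqref{eq:null} gives $E\otimes\Kos\cong E^{\oplus4}$.

Next, \eqref{eq:null} for the matrix $Q$ shows that the $A$-linear map
\[
\Kos\to\End(Q),\qquad 1\mapsto\Id,\quad \xi\mapsto Q_x,\quad\eta\mapsto Q_y,\quad\xi\eta\mapsto Q_xQ_y
\]
commutes with the differentials. As $W_x,W_y$ is a regular sequence, $H(\Kos)=\Jac(W)$, and the induced map on cohomology is $\mathcal C$. By Theorem \ref{thm:jac} and Lemma \ref{lem:diff}(1), our map is a homotopy equivalence. Therefore
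\[
E^{\oplus4}\ \cong\ E\otimes\Kos\ \simeq\ E\otimes\End(Q)\ \cong\ Q\otimes\Hom(Q,E).
\]
The last isomorphism holds because both sides are $E\otimes_AB\otimes_AB^\vee$, with the sum of the endomorphisms induced by $R$, $w$ and $w^\vee$. The right-hand side lies in $\mathcal T$ by Lemma \ref{lem:diff}(2), and hence so does its summand $E$. Thus $Q$ split-generates.

Finally, $D^\pi\FL$ is exact and fully faithful, and its source is split-closed. Its essential image is therefore closed under cones and direct summands. It contains $Q$, so it is all of $D^\pi\MF^{un}(W)$. \qed

\end{document}
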